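\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}
\newtheorem*{notation}{Notation}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Hilb}{\mathrm{Hilb}}

\title{Holomorphic symplectic structures on open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that on an open manifold of dimension $4n\leq 16$, every reduction of the structure group to $\Sp(n)$ is homotopic to a holomorphic symplectic structure. For arbitrary $n$, we prove the same for open manifolds with the homotopy type of a complex of dimension at most $2n+5$, or $2n+7$ if $n$ is even. No condition is placed on characteristic classes. The main step is to show that the first obstruction beyond the reach of convex integration vanishes integrally. We do this by localization on circle-invariant cycles, obtained by gluing symplectic orbifolds to their crepant resolutions.
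\end{abstract}

\section{Introduction}

Let $M$ be an open manifold, i.e.\ a manifold without boundary and without compact components. By the work of Gromov and Haefliger, the existence of an integrable geometric structure on $M$ is a problem in homotopy theory: one must lift the tangent bundle to the classifying space of the groupoid of local symmetries of the structure \cite{G,H}. For real symplectic structures the lift exists as soon as $M$ carries a nondegenerate 2-form. For complex structures the lifting problem is much harder, because holomorphic germs cannot be cut off. Convex integration along totally real submanifolds solves it up to about half the dimension of $M$. In this way Gromov, Landweber and Adachi settled the cases $\dim M\leq 6$ \cite{G,L,A}. Samuelsen recently settled dimension 8 by proving a surjectivity theorem in integral homology (see the account in \cite{QT}), and Qian and Tang then obtained the general result.

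\begin{theorem}[\cite{QT}]\label{QT}
Every almost complex structure on an open manifold is homotopic to an integrable one.
\end{theorem}

This paper concerns the same problem for holomorphic symplectic structures. Such a structure on a manifold of real dimension $4n$ consists of an integrable complex structure and a closed nondegenerate holomorphic 2-form $\Omega$. Its underlying \emph{formal structure} is an almost complex structure together with a nondegenerate $(2,0)$-form. Up to homotopy, this is a reduction of the structure group to the compact group $\Sp(n)$. We ask whether every formal structure on an open manifold is homotopic to a holomorphic symplectic one.

The closest earlier results known to us are the h-principles of Forstneri\v{c} for holomorphic contact forms \cite{F}, and of Giraldo and S\'anchez Arellano for further holomorphic relations, including a conformally symplectic one \cite{GS}. These apply to Stein neighborhoods of totally real sets. They are therefore confined to half-dimensional homotopy types, where all Chern classes above the middle degree vanish. Theorem \ref{QT} does not remove this restriction. The complex structures it produces come with no holomorphic forms, and passing to their cotangent bundles again gives half-dimensional homotopy types.

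To state our results, let $d=d(n)$ be the smallest multiple of $4$ greater than $2n$. Thus $d+3$ is $2n+5$ for odd $n$ and $2n+7$ for even $n$.

\begin{theorem}\label{main}
Let $M$ be an open manifold of dimension $4n$. Suppose that either
\begin{enumerate}
\item $\dim M\leq 16$, or
\item $M$ has the homotopy type of a CW complex of dimension at most $d+3$.
\end{enumerate}
Then every formal structure on $M$ is homotopic, through formal structures, to a holomorphic symplectic structure with $[\Omega]=0$ in $H^2(M;\C)$.
\end{theorem}

There is an equivalent formulation in the language of branes. A \emph{space-filling coisotropic A-brane} on a symplectic manifold $(M,\omega)$ is a Hermitian line bundle with a unitary connection whose real curvature form $\mathcal F$ satisfies $(\omega^{-1}\mathcal F)^2=-1$. The form $\mathcal F+i\omega$ is then holomorphic symplectic \cite{KO}. Since every exact real 2-form is a curvature form, we obtain the following.

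\begin{corollary}
An open manifold of dimension $4n\leq 16$ admits a symplectic form with a space-filling coisotropic A-brane if and only if its structure group reduces to $\Sp(n)$.
\end{corollary}

Theorem \ref{main} is deduced from a lifting theorem for a groupoid $\Gamma_n$ of holomorphic symplectic germs in complex dimension $2n$ (Definition \ref{groupoid}).

\begin{theorem}\label{lifting}
Let $n\geq 2$. Every complex symplectic vector bundle of rank $2n$ over a CW complex of dimension at most $d+3$ is the normal bundle of a $\Gamma_n$-structure.
\end{theorem}

The obstruction in Theorem \ref{lifting} takes values in a homotopy group about which we know nothing. In particular, that group may contain divisible torsion, which Chern numbers alone cannot exclude. To deal with this we borrow a device from \cite{QT}, which in turn builds on Milnor \cite{Mi}. We compare the normalizer of a maximal torus with a dense discrete torsion subgroup, use the Becker--Gottlieb transfer, and evaluate the resulting rational obstruction at fixed points of torus actions.

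The new ingredient is the geometry that makes this obstruction vanish. The toric quotients used in \cite{QT} are not symplectic. In their place we glue the orbifold $\C^2/\pm1$ to its resolution $T^*\PP^1$, and carry out a fiberwise version of this gluing using Hilbert schemes of two points. The resulting cycles are exact, have circle symmetry, and have nonzero Chern numbers above the middle degree.

We do not settle the problem in all dimensions. It remains open for general $M$ of dimension 20 or more, for a reason explained at the end of \S\ref{proofs}.

\subsection{Organization of the paper}
In \S\ref{haefliger} we define $\Gamma_n$ and recall what we need from Haefliger's theory. In \S\ref{connectivity} we show that there is no obstruction up to the middle dimension. In \S\ref{obstruction} we reduce Theorem \ref{lifting} to the vanishing of a single homomorphism $\theta$. Section \ref{circle} shows that $\theta$ vanishes on all rational multiples of circle-invariant cycles, and \S\ref{cycles} constructs such cycles. The main theorems are proved in \S\ref{proofs}. An appendix contains the convex integration lemma used in \S\ref{connectivity}.

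\section{Exact symplectic Haefliger structures}\label{haefliger}

By an \emph{exact manifold} we mean a complex manifold $U$ with a holomorphic 1-form $\lambda$ such that $d\lambda$ is nondegenerate. The standard example is $\C^{2n}$ with
\[\lambda_0=\tfrac12\sum_i (p_i\,dq_i-q_i\,dp_i).\]
This form is invariant under $\Sp(2n,\C)$.

\begin{definition}\label{groupoid}
The objects of the \'etale groupoid $\Gamma=\Gamma_n$ are the points of exact manifolds of complex dimension $2n$. An arrow from $x\in(U,\lambda)$ to $x'\in(U',\lambda')$ is a pair $(g,\phi)$ of germs at $x$, where $g$ is a biholomorphism with $g(x)=x'$, and $\phi$ is a holomorphic function with
\[g^*\lambda'-\lambda=d\phi.\]
Composition is given by $(g',\phi')(g,\phi)=(g'g,\phi+\phi'\circ g)$, and the arrows carry the sheaf topology.
\end{definition}

\begin{rem}
The exact manifolds range over a fixed set, large enough for the constructions below. The choice is immaterial. By the holomorphic Darboux theorem, $\Gamma$ is equivalent to its full subgroupoid on $(\C^{2n},\lambda_0)$.
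\end{rem}

A \emph{$\Gamma$-structure} on a space is given by an open cover, continuous maps $f_\alpha$ from the members of the cover to exact manifolds, and a continuous cocycle of arrows relating these maps. The pulled-back tangent bundles glue to a complex symplectic vector bundle, called the \emph{normal bundle}. Two structures on $X$ are \emph{concordant} if they are the ends of a structure on $X\times[0,1]$. Concordance classes on CW complexes are classified by $B\Gamma$ \cite{H}.

\begin{notation}
We write $E=B\Gamma$ and $B=B\Sp(2n,\C)\simeq B\Sp(n)$. The map $E\to B$ classifies the normal bundle, and $F$ denotes its homotopy fiber. Thus $F$ classifies $\Gamma$-structures with a symplectic trivialization of the normal bundle. We replace spaces by CW approximations. When a map $X_0\to X$ is written as a pair $(X,X_0)$, its mapping cylinder is understood.
\end{notation}

A $\Gamma$-structure on a $4n$-manifold is an \emph{atlas} if the maps $f_\alpha$ are local diffeomorphisms. An atlas defines a holomorphic symplectic structure $\Omega$. The functions $\phi$ in its cocycle form a \v{C}ech cocycle of holomorphic functions. If we write this as the coboundary of smooth functions $u_\alpha$, then the forms $f_\alpha^*\lambda-du_\alpha$ glue to a primitive of $\Omega$. Hence $[\Omega]=0$. On a Stein manifold the $u_\alpha$ may be taken holomorphic, so the atlas is equivalent to a single exact chart.

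We use the following theorem of Gromov, Phillips and Haefliger \cite{H}.

\begin{theorem}\label{GPH}
Let $M$ be an open $4n$-manifold, $\sigma$ a $\Gamma$-structure on $M$, and $\Phi$ a real isomorphism from $TM$ to the normal bundle of $\sigma$. Then $(\sigma,\Phi)$ is concordant to a pair consisting of an atlas and its differential.
\end{theorem}

This is usually stated for groupoids of germs of maps. The proof, which is also recalled in \cite[\S1]{QT}, pulls back the structure on the foliated graph of $\sigma$ along a homotopy to a transverse map. The functions $\phi$ are pulled back along with it.

\begin{definition}
A \emph{relative structure} on a pair $(X,X_0)$ consists of a complex symplectic bundle of rank $2n$ on $X$, a $\Gamma$-structure on $X_0$, and an isomorphism of its normal bundle with the restriction of the given bundle.
\end{definition}

A relative structure determines a homotopy class of maps $(X,X_0)\to(B,E)$. This class depends only on the isomorphism class of the structure, and is compatible with pull-back.

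\section{Connectivity of the classifying space}\label{connectivity}

The next result is the symplectic counterpart of the theorem of Landweber and Adachi. Its proof follows the scheme of \cite{L,F,GS}: convex integration on a totally real submanifold, followed by holomorphic approximation. The first step is the following lemma, proved in the appendix.

\begin{lemma}\label{ample}
Let $\Sigma$ be a real $2n$-manifold, and let $\lambda',\lambda''$ be smooth complex-valued 1-forms on $\Sigma$. Let $\beta_t$ be a path of nondegenerate 2-forms on $T\Sigma\otimes\C$ from $d\lambda'$ to $d\lambda''$. Then there is a path $\lambda_t$ from $\lambda'$ to $\lambda''$ such that $d\lambda_t$ is nondegenerate and homotopic to $\beta_t$, through nondegenerate paths with fixed ends.
\end{lemma}

\begin{proposition}\label{connected}
The space $F$ is $2n$-connected.
\end{proposition}

\begin{proof}
Let $0\leq j\leq 2n$, and consider a $\Gamma$-structure on $S^j$ with trivialized normal bundle. We must show that it is concordant to the constant one.

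Put $\Sigma=S^j\times\R^{2n-j}$. Fix a real-analytic totally real immersion $\iota:\Sigma\to\C^{2n}$; for $j>0$ one can take the product of a Whitney sphere with $\R^{2n-j}$. Let $\tau:T\Sigma\otimes\C\to\C^{2n}$ be its complexified differential.

Apply Theorem \ref{GPH} to the parallelizable open manifold $V=\Sigma\times\R^{2n}$. Our class is then represented by an atlas on $V$ and a symplectic trivialization $\varphi$ of $TV$. By the h-principle for totally real immersions \cite[Ch.~19]{EM}, the inclusion $\Sigma\to V$ is homotopic to a totally real immersion $g$ for which $\varphi\circ(dg\otimes\C)$ is homotopic to $\tau$ through complex trivializations.

We are free to shrink $\Sigma$ around $S^j$. After approximation, $g$ is real-analytic. Both $g$ and $\iota$ then extend to local biholomorphisms on a Stein neighborhood $W$ of $\Sigma$ in its complexification. Pull back the atlas by $g$. Since $W$ is Stein, our class is now represented by a single exact chart $(W,\lambda')$, with a symplectic trivialization $\varphi'$ of $TW|_\Sigma=T\Sigma\otimes\C$ that is homotopic to $\tau$ through complex trivializations.

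Put $\lambda''=\iota^*\lambda_0$. Pulling back $d\lambda_0$ along the homotopy from $\varphi'$ to $\tau$ gives a path $\beta_t$ as in Lemma \ref{ample}. Let $\lambda_t$ be the path provided by that lemma. Subdivide it finely, approximate the forms at the interior nodes in $C^1$ by real-analytic forms, and interpolate linearly. After shrinking $W$, we obtain a piecewise linear path of exact holomorphic structures $\lambda_t$ on $W$. The path $d\lambda_t$ is still homotopic to $\beta_t$. Homotopy lifting for
\[\mathrm{GL}(2n,\C)\to\mathrm{GL}(2n,\C)/\Sp(2n,\C)\]
therefore gives a path of trivializations $\varphi_t$ from $\varphi'$ to $\tau$, with $\varphi_t$ symplectic for $d\lambda_t$.

It remains to turn each linear segment of the path into a concordance. Define holomorphic vector fields $v_t$ by $d\lambda_t(v_t,\cdot)=-\dot\lambda_t$. Let $\psi_{s,t}$ be their local flow from time $s$ to time $t$. By Cartan's formula,
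\begin{equation}\label{moser}
\psi_{s,t}^*\lambda_t-\lambda_s=d\int_s^t\psi_{s,r}^*\big(\lambda_r(v_r)\big)\,dr .
\end{equation}
For $t$ near $s$, map $(x,t)\in S^j\times[0,1]$ to $\psi_{t,s}(x)\in(W,\lambda_s)$. The flows and the integrals in (\ref{moser}) form a cocycle of arrows relating these maps. We obtain a $\Gamma$-structure on $S^j\times[0,1]$ whose normal bundle is trivialized by $\varphi_t$. It ends at $(\iota^*\lambda_0,\tau)$, which is pulled back from the standard structure on the contractible space $\C^{2n}$.
\end{proof}

\section{The obstruction as a homomorphism}\label{obstruction}

From now on $n\geq2$, so that $8\leq d\leq 4n$. Let $T$ be the unit circle, and let $D\subset T$ be the group of all roots of unity, with the \emph{discrete} topology. Regard $\Sp(1)$ as the unit quaternions, and put
\[N=(T\cup \mathbf jT)\wr S_n,\qquad N_0=(D\cup \mathbf jD)\wr S_n .\]
The group $N$ is the normalizer of the maximal torus $T^n\subset\Sp(n)$, and $N_0$ is discrete. For a $T$-space $Z$, we denote the Borel constructions by $Z_T$ and $Z_D$. The following lemma is a variant of \cite[Lemma 3.2]{QT}.

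\begin{lemma}\label{rational}
The groups $H_*(Z_T,Z_D;\Z)$ and $H_*(BN,BN_0;\Z)$ are rational vector spaces. Moreover, the natural maps give identifications
\[H_*(BT,BD;\Z)=\widetilde H_*(BT;\Q),\qquad H_*(BN,BN_0;\Z)=\widetilde H_*(B;\Q).\]
\end{lemma}

\begin{proof}
The homotopy fibers of $Z_D\to Z_T$ and $BN_0\to BN$ are $K(\Q,1)$ and $K(\Q^n,1)$. These have the mod $p$ homology of a point for every prime $p$. The relative mod $p$ homology therefore vanishes, so the relative integral homology is uniquely divisible.

The groups $D$ and $N_0$ are increasing unions of finite groups, hence rationally acyclic. Finally, $BN\to B$ is a rational homology equivalence, since both spaces have the Weyl invariants of $H^*(BT^n;\Q)$ as their cohomology.
\end{proof}

The group $N_0$ acts linearly on $\C^{2n}$ and preserves $\lambda_0$. The germs of this action at the origin, with $\phi=0$, define a $\Gamma$-structure on $BN_0$. Its normal bundle is the restriction of the standard bundle on $BN$. We call this the \emph{linear} relative structure on $(BN,BN_0)$.

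\begin{definition}
We denote by
\[\theta:H_d(B;\Q)=H_d(BN,BN_0;\Z)\longrightarrow H_d(B,E;\Z)\]
the homomorphism induced by the linear relative structure.
\end{definition}

\begin{rem}
The target of $\theta$ need not be torsion-free. It is therefore not enough to show that $\theta$ vanishes on a basis. We will need to treat all rational multiples of the basis elements.
\end{rem}

The space $B\Sp(n)$ has a Schubert decomposition whose cells have dimensions divisible by $4$. Let $K$ be its $d$-skeleton, which is a finite complex.

\begin{proposition}\label{reduction}
If $\theta=0$, then $K\to B$ lifts to $E$ up to homotopy.
\end{proposition}

\begin{proof}
Let $C=B/E$. Since $d-4\leq 2n$, Proposition \ref{connected} shows that the pair $(B,E)$ and the space $C$ are $(d-3)$-connected. It also shows that $E$ is $3$-connected, because $B$ is. By the Blakers--Massey theorem, $\pi_i(B,E)\to\pi_i(C)$ is bijective for $i\leq d$ and surjective for $i=d+1$. Hence the map from $E$ to the homotopy fiber of $B\to C$ is $d$-connected.

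It thus suffices to show that the composite $K\to C$ is null-homotopic. As $d\leq 2(d-3)$, Freudenthal's theorem reduces this to the vanishing of the stable map
\[\delta:\Sigma^\infty K_+\to\Sigma^\infty C.\]

Let $p:\widetilde K\to K$ be the pull-back of $BN\to B$. Its fiber is the closed manifold $\Sp(n)/N$, which has Euler characteristic $1$. The Becker--Gottlieb transfer \cite{BG} is a stable map $\mathrm{tr}:\Sigma^\infty K_+\to\Sigma^\infty\widetilde K_+$ such that $p\circ\mathrm{tr}$ acts on homology as multiplication by this Euler characteristic. Thus $p\circ\mathrm{tr}$ is an equivalence, and it is enough to prove that $\delta\circ p\circ\mathrm{tr}=0$. By means of the linear relative structure, this map factors as
\[\Sigma^\infty K_+\longrightarrow R:=\Sigma^\infty(BN/BN_0)\stackrel{\rho}{\longrightarrow}\Sigma^\infty C .\]

By Lemma \ref{rational}, $R$ is a wedge of rational spheres of positive dimensions divisible by $4$. A rational sphere is a telescope of ordinary spheres, and $K$ is finite of dimension $d$. The first arrow therefore factors through a finite wedge of spheres of dimensions $4,8,\dots,d$. Those of dimension less than $d$ map trivially to the $(d-3)$-connected spectrum $\Sigma^\infty C$. We are left to show that
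\[\rho_*:\pi_d(R)\to\pi_d^s(C)\]
is zero.

The composite of $\rho_*$ with the Hurewicz map is $\theta$, so the image of $\rho_*$ lies in the Hurewicz kernel. By the Atiyah--Hirzebruch spectral sequence, this kernel is an extension of subquotients of $H_{d-1}(C;\Z/2)$ and $H_{d-2}(C;\Z/2)$. It is therefore annihilated by $4$. On the other hand, the image of $\rho_*$ is divisible, since $\pi_d(R)$ is. Hence it is zero.
\end{proof}

\section{Circle actions and localization}\label{circle}

\begin{definition}
A \emph{model of weight $m$} is an exact manifold $(U,\lambda)$ of complex dimension $2m$, possibly disconnected, together with
\begin{enumerate}
\item a holomorphic $\C^*$-action preserving $\lambda$, and
\item a set of \emph{gluing maps}. These are equivariant local biholomorphisms from invariant open subsets of $U$ to $U$ that preserve $\lambda$.
\end{enumerate}
We write $\mathcal U$ for the \'etale groupoid generated by the germs of the gluing maps. The group $\C^*$ acts on $\mathcal U$, by conjugation on arrows.
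\end{definition}

\begin{definition}
An \emph{invariant cycle of weight $m$} consists of
\begin{enumerate}
\item a closed oriented orbifold $Z$, presented by a proper \'etale groupoid $\mathcal Z$ on which $T$ acts smoothly by automorphisms, with finitely many fixed points in $Z$, and
\item a continuous $T$-equivariant functor $f:\mathcal Z\to\mathcal U$ to the groupoid of a model of weight $m$.
\end{enumerate}
Its \emph{normal bundle} is the $T$-equivariant symplectic bundle $\nu=f^*TU$.
\end{definition}

Concretely, $f$ maps $T$-invariant uniformizing charts of $Z$ equivariantly to $U$, and sends changes of chart to compositions of gluing maps and their local inverses. All homology groups and Borel constructions of $Z$ refer to the classifying space of $\mathcal Z$. A $d$-dimensional invariant cycle of weight $n$ has a class $\nu_*[Z]\in H_d(B;\Q)$.

\begin{ex}
A point is an invariant cycle of weight $0$, and the origin of $\C^2$ is one of weight $1$. A product of invariant cycles, with the diagonal action, is again an invariant cycle, and the weights add. In particular, the weight of a cycle can be raised without changing its Chern numbers.
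\end{ex}

We will use the localization formula of Atiyah--Bott and Berline--Vergne, in its orbifold form \cite{AB,Me}. For $a\in H^*(Z_T;\Q)$ it states that
\begin{equation}\label{ABBV}
\int_Z a=\sum_y\frac{a|_y}{m_y\,e_y}.
\end{equation}
Here $y$ runs over the fixed points, $m_y$ is the order of the isotropy group, and $e_y$ is the equivariant Euler class of the oriented tangent space in a uniformizing chart.

\begin{proposition}\label{vanishing}
Let $Z$ be an invariant cycle of weight $n$ and dimension $d$. Then $\theta(q\,\nu_*[Z])=0$ for every $q\in\Q$.
\end{proposition}

\begin{proof}
Regard $\mathcal U$ as a subgroupoid of $\Gamma$ by taking $\phi=0$. Since $D$ is discrete, $f$ extends to a continuous functor $D\ltimes\mathcal Z\to\Gamma$, which sends elements of $D$ to the germs of their action on $U$. This gives a $\Gamma$-structure on $Z_D$. Together with the equivariant bundle $\nu$, it defines a relative structure on $(Z_T,Z_D)$.

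Let $y$ be a fixed point. Since $T$ is connected, a lift of $y$ to a uniformizing chart is fixed as well. It gives a map
\[i_y:(BT,BD)\to(Z_T,Z_D).\]
By the equivariant Darboux theorem, there is an equivariant symplectic germ $g:(\C^{2n},0)\to(U,f(y))$, where $T$ acts on $\C^{2n}$ through a homomorphism $w_y:T\to T^n$. The function $\phi$ with $d\phi=g^*\lambda-\lambda_0$ and $\phi(0)=0$ is $T$-invariant. The arrow $(g,\phi)$ therefore intertwines the two actions of $D$ in $\Gamma$. It follows that the relative structure pulled back by $i_y$ is isomorphic to the pull-back of the linear relative structure by $w_y$.

Let $b\in H_d(BT;\Q)$ be the class of $\PP^{d/2}$. Applied to all classes $a$ of degree $d$, formula (\ref{ABBV}) says that
\begin{equation}\label{relation}
[Z]=\sum_y c_y\,(i_y)_*b\quad\text{in }H_d(Z_T;\Q)
\end{equation}
for certain rational numbers $c_y$. Pushing forward to $B$ gives
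\[\nu_*[Z]=\sum_y c_y\,(w_y)_*b.\]

The map $Z\to Z_T$ factors through $Z_D$, so $[Z]$ maps to zero in $H_d(Z_T,Z_D;\Q)$. By Lemma \ref{rational}, this group coincides with the integral one, and $qc_yb$ is an element of $H_d(BT,BD;\Z)$. Thus (\ref{relation}) yields the integral relation
\[\sum_y(i_y)_*(qc_yb)=0\quad\text{in }H_d(Z_T,Z_D;\Z).\]
Its image in $H_d(B,E;\Z)$ is
\[0=\sum_y\theta\big(qc_y(w_y)_*b\big)=\theta(q\,\nu_*[Z]).\qedhere\]
\end{proof}

\section{Cycles from crepant resolutions}\label{cycles}

For a symplectic bundle with Chern roots $\pm x_1,\dots,\pm x_m$, and for $k\geq1$, put
\[s_k=\sum_i x_i^{2k}.\]
This is an additive class of degree $4k$, and it depends only on the underlying complex bundle. We write $h$ for the generator of $H^2(BT;\Z)$, and set
\[a_k=\tfrac12(4^k-1).\]

\subsection{A cycle of weight one}

Let $S=T^*\PP^1$ be the minimal resolution of $\C^2/\pm1$. Let $\pi:\C^2\setminus\{0\}\to S$ be the double covering of the complement of the zero section. A constant multiple $\lambda$ of the canonical 1-form on $S$ satisfies $\pi^*\lambda=\lambda_0$. The group $\mathrm{SL}(2,\C)$ acts on both spaces, and we let $\C^*$ act through its diagonal torus. We obtain a model $\C^2\sqcup S$ of weight one, with gluing maps $-1$ and $\pi$.

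Let $B^4\subset\C^2$ be the closed unit ball, and let $S_1\subset S$ be the closure of $\pi(B^4\setminus\{0\})$. Gluing along the common boundary $\R\PP^3$ produces a closed orbifold with an $\SU(2)$-action,
\[Z_1=S_1\cup_{\R\PP^3}[B^4/\pm1].\]
We give $S_1$ its complex orientation and the second piece the opposite orientation.

Define $f_1$ on $S_1$ and on $B^4$ to be the inclusion into $S$ and $\C^2$ respectively. Extend it to open neighborhoods of the two pieces by reflection in an invariant collar of $\R\PP^3$. On the overlap the two maps are related by $\pi$. This makes $Z_1$ a $4$-dimensional invariant cycle of weight one.

\begin{lemma}\label{one}
For $k\geq1$, the equivariant integral of $s_k(\nu)$ over $Z_1$ is $-a_kh^{2k-2}$.
\end{lemma}

\begin{proof}
There are two fixed points on the zero section of $S$, each with weights $\pm2$. The only other fixed point is the center of the ball. It has weights $\pm1$, isotropy of order $2$, and reversed orientation. By (\ref{ABBV}), the integral is
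\[2\cdot\frac{(2h)^{2k}}{-4h^2}-\frac12\cdot\frac{h^{2k}}{-h^2}=-a_kh^{2k-2}.\qedhere\]
\end{proof}

\subsection{A cycle of weight two}

We now repeat this construction in the directions normal to the diagonal of a square. Let $X$ be either $\C^2$ or $S$. The Hilbert scheme $\Hilb^2X$ is the quotient of the blow-up of $X^2$ along the diagonal by the exchange of factors. The invariant form $\lambda\oplus\lambda$ descends to it and makes it an exact manifold (cf.\ \cite{B}). Consider the model
\[(\C^2)^2\ \sqcup\ \Hilb^2\C^2\ \sqcup\ S^2\ \sqcup\ \Hilb^2S,\]
where $S^2$ means $S\times S$, with the following gluing maps:
\begin{enumerate}
\item the exchange of factors on $X^2$, and the natural map from the complement of the diagonal in $X^2$ to $\Hilb^2X$;
\item the maps induced by $-1$ on $(\C^2)^2$ and on $\Hilb^2\C^2$;
\item the maps induced by $\pi$, defined on those pairs and subschemes whose support is disjoint from its negative.
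\end{enumerate}

Choose a $T$-invariant Hermitian metric on $S$ which agrees under $\pi$ with the flat metric outside a small neighborhood of the zero section. Normalize it so that $d\lambda$ has constant norm. Together with the flat metric on $\C^2$, it reduces the normal bundle of $Z_1$ to $\SU(2)$. Let $P\to Z_1$ be the resulting frame bundle, and put
\[Z_2=P\times_{\SU(2)}Z_1 .\]
This is a closed oriented $8$-dimensional orbifold, on which $T$ acts through its action on $P$.

To define $f_2$, take a point of $P$ over one of the two charts of the base. It determines a point $x\in X$, namely the value of $f_1$, and a frame $u:\C^2\to T_xX$. Take also a point of the fiber $Z_1$, and let $v$ be its image under $f_1$. In the fiber chart where $v\in B^4$, we assign to these data the pair
\begin{equation}\label{pair}
\big(\exp_x(\varepsilon uv),\ \exp_x(-\varepsilon uv)\big)\in X^2,
\end{equation}
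where $\varepsilon>0$ is small. Replacing $v$ by $-v$ exchanges the two points, and they are distinct for $v\neq0$. The derivative of (\ref{pair}) in $v$ at $v=0$ is a complex-linear isomorphism onto the normal space of the diagonal. Hence (\ref{pair}) lifts continuously to the complex blow-ups. Passing to quotients, it defines a point of $\Hilb^2X$ for every $v\in S_1$. This is our map in the other fiber chart.

We have now mapped four invariant charts of $Z_2$ to the four components of the model. Changes of fiber chart correspond to the gluing maps in (1), and the isotropy of the base corresponds to (2). Over a thin collar in the base, $\pi$ is a local isometry. For small $\varepsilon$, the change of base chart therefore corresponds to (3). The maps in (1) commute with those in (2) and (3), and $\pi\circ(-1)=\pi$, so the cocycle identities hold. The whole construction is $T$-equivariant.

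\begin{lemma}\label{two}
The orbifold $Z_2$ is an invariant cycle of weight two. For $k\geq2$, the equivariant integral of $s_k(\nu)$ over $Z_2$ is $a_ka_{k-1}h^{2k-4}$.
\end{lemma}

\begin{proof}
Consider a fixed point of the base with weights $\pm w$, and let $x$ be its image under $f_1$. The circle acts on the fiber over it through $t\mapsto t^w$, with three fixed points. In particular, $Z_2$ has finitely many fixed points.

Two of the three map to subschemes of length two supported at $x$. Since $\Hilb^2\C^2\cong\C^2\times S$, the weights there are $\pm w,\pm2w$. The third maps to $(x,x)$ and has weights $\pm w,\pm w$. It has an additional isotropy factor of order $2$, and its fiber orientation is reversed. In each case $\nu$ and the tangent space of $Z_2$ have the same weights.

Leaving aside the sign and isotropy of the base point, these three points contribute to (\ref{ABBV}) the coefficient
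\[2\cdot\frac{w^{2k}+(2w)^{2k}}{4w^4}-\frac12\cdot\frac{2w^{2k}}{w^4}=a_kw^{2k-4}\]
of $h^{2k-4}$. Summing over the three fixed points of the base gives
\[a_k\big(2\cdot2^{2k-4}-\tfrac12\big)=a_ka_{k-1}.\qedhere\]
\end{proof}

\subsection{Twisting over projective space}

The next construction converts these equivariant integrals into ordinary Chern numbers.

\begin{lemma}\label{twist}
Let $Z$ be an invariant cycle of weight $m$, and let $j\geq0$. Then the bundle $Z^{(j)}=Z\times_TS^{2j+1}$ over $\PP^j$ is an invariant cycle of weight $m+j$. As a complex bundle, its normal bundle is
\[(\nu\times_TS^{2j+1})\oplus T\PP^j\oplus T^*\PP^j .\]
\end{lemma}

\begin{proof}
Let $(U,\lambda)$ be the model of $Z$. Let $\xi$ be the vector field generating the $\C^*$-action, and put $\mu=\lambda(\xi)$. Let $\C^*$ act on $U\times T^*(\C^{j+1}\setminus\{0\})$ by
\[t\cdot(x,z,\zeta)=(t^{-1}x,\,tz,\,t^{-1}\zeta),\]
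and form the symplectic reduction
\[U^{(j)}=\{(x,z,\zeta):\zeta\cdot z=\mu(x)\}/\C^* .\]
The action is free and proper, and $\lambda+\zeta\cdot dz$ is basic on the level set. Thus $U^{(j)}$ is an exact manifold of complex dimension $2m+2j$. The gluing maps of $U$ commute with $\C^*$ and preserve $\mu$, so they induce gluing maps of $U^{(j)}$. The formula
\[[y,z]\longmapsto\big[f(y),\,z,\,\mu(f(y))\,\bar z\big]\]
then defines the required functor on $Z^{(j)}$.

For the new group action, we act on the coordinates of $z$ with weights $1,\dots,j+1$, and dually on $\zeta$. The fixed points in $\PP^j$ are the coordinate points. On the fiber over each of them, the new action is a nonzero power of the old one. Hence $Z^{(j)}$ has finitely many fixed points.

Finally, forgetting $\zeta$ exhibits $U^{(j)}$ as an affine bundle, modelled on $T^*\PP^j$, over the associated $U$-bundle over $\PP^j$. This gives the stated normal bundle.
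\end{proof}

\begin{proposition}\label{span}
The classes $\nu_*[Z]$ of the $d$-dimensional invariant cycles of weight $n$ span $H_d(B;\Q)$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{twist} to a point, to $Z_1$ and to $Z_2$. The summand $T\PP^j\oplus T^*\PP^j$ contributes $(j+1)h^{2k}$ to $s_k$, and this vanishes when $j<2k$. The contribution of the remaining summand is found by integrating along the fiber, using Lemmas \ref{one} and \ref{two}. We obtain the following invariant cycles of dimension $4k$:
\[
\begin{array}{l|c|c}
\text{cycle}&\text{weight}&\int s_k(\nu)\\ \hline
\mathrm{pt}^{(2k)}&2k&2k+1\\[2pt]
Z_1^{(2k-2)}&2k-1&-a_k\\[2pt]
Z_2^{(2k-4)},\ k\geq2&2k-2&a_ka_{k-1}
\end{array}
\]
All numbers in the last column are nonzero.

Let $I=(k_1,\dots,k_l)$ be a partition of $d/4$. If $l=1$, then $k_1\geq 2$, and we let $Z_I$ be the cycle in the third row. If $l\geq2$, we let $Z_I$ be a product of cycles of dimensions $4k_1,\dots,4k_l$, taking two factors from the second row and the others from the first. In both cases the weight of $Z_I$ is $d/2-2$. This is at most $n$, and we raise it to $n$ if necessary.

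For a partition $J=(j_1,\dots,j_r)$ of $d/4$, put $s_J=s_{j_1}\cdots s_{j_r}$. Since $d\leq4n$, these monomials form a basis of $H^d(B;\Q)$. By additivity of the $s_k$, the number $\int_{Z_I}s_J$ vanishes unless $J$ refines $I$. For $J=I$, it is a positive multiple of the product of the numbers $\int s_{k_i}$ of the factors. The matrix of these numbers is therefore triangular with nonzero diagonal.
\end{proof}

\section{Proofs of the main theorems}\label{proofs}

\begin{proof}[Proof of Theorem \ref{lifting}]
By Proposition \ref{span}, every element of $H_d(B;\Q)$ is a sum of classes $q\,\nu_*[Z]$. Proposition \ref{vanishing} then gives $\theta=0$. By Proposition \ref{reduction}, the skeleton $K$ lifts to $E$. Since $B\Sp(n)$ has no cells of dimension $d+1$, $d+2$ or $d+3$, every map to $B$ from a complex of dimension at most $d+3$ is homotopic to a map into $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
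A formal structure makes $TM$ a complex symplectic bundle. As $M$ is open, it has the homotopy type of a complex of dimension at most $4n-1$. If $n=1$, the bundle is therefore trivial, and is the normal bundle of a constant $\Gamma$-structure. For $n=2,3,4$ we have $d+3=11,11,15$ respectively, so hypothesis (1) implies hypothesis (2).

Thus in every case with $n\geq2$, Theorem \ref{lifting} identifies $TM$ with the normal bundle of a $\Gamma$-structure, as a complex symplectic bundle. Theorem \ref{GPH} gives a concordance to an atlas. Transporting the normal bundles along this concordance to $TM$ yields a homotopy of formal structures. It ends at the holomorphic symplectic structure of the atlas, which has $[\Omega]=0$ by \S\ref{haefliger}.
\end{proof}

\begin{rem}
The dimension restriction enters twice. Proposition \ref{span} uses the inequality $d/2-2\leq n$. More seriously, Proposition \ref{reduction} uses the fact that $E$ agrees with the homotopy fiber of $B\to B/E$ through dimension $d$. Proposition \ref{connected} does not give this in dimension $d+4$. Constructing further cycles with prescribed Chern numbers would therefore not be enough, by itself, to extend our proof to dimension 20.
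\end{rem}

\section{Appendix}

\emph{Proof of Lemma \ref{ample}.}
Consider the open differential relation $(d\lambda)^n\neq0$ on 1-jets of sections of $T^*\Sigma\otimes\C$. Taking the skew part of the derivative identifies the space of its formal solutions, up to homotopy, with the space of nondegenerate complex 2-forms.

Fix a 1-jet whose derivative has skew part $\beta$, and a nonzero real covector $\eta$. In the corresponding principal subspace, the skew part is $\beta+\eta\wedge a$, where $a$ is an arbitrary complex covector. The expression
\[(\beta+\eta\wedge a)^n=\beta^n+n\,\beta^{n-1}\wedge\eta\wedge a\]
is complex-affine in $a$. The set where it is nonzero is therefore empty, the whole space, or the complement of a complex hyperplane. In the last two cases it is connected and its convex hull is the whole space. The relation is thus ample.

By Gromov's convex integration theorem, an open ample relation satisfies the parametric h-principle: the inclusion of genuine solutions into formal solutions is a weak homotopy equivalence \cite{G}, \cite[Ch.~18]{EM}. Applied to paths with fixed ends, this proves the lemma. \qed

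\end{document}
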